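\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\minLL}{\underline{\mathbb{L}}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cx}{\mathrm{cx}}
\newcommand{\eps}{\varepsilon}

\title{Generalised Pinsker Inequalities for\\ Multiclass Experiments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
With two classes, every $f$-divergence is a mixture of generalised variational
divergences, and best possible Pinsker inequalities follow from this fact. We
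determine how much of it survives with $k\ge3$ classes. If the Bayes risks of
all problems with two actions are known to within $\eps$, then the Bayes risk of
every bounded decision problem is known to within $O(\eps^{2/k})$, and this
order is tight. Thus $2/k$ is the optimal exponent in the comparison of Le Cam's
distance with the testing distance. Other primitives cannot improve it: any $n$
normalised divergences, each known to within $\eps$, leave an uncertainty of
order at least $(\eps/\log n)^{2/k}$. Two-action problems therefore attain the
best exponent among all finite-dimensional families, while the $k$-class 0-1
risks are strictly worse. The upper bound comes with a signed approximate
integral representation whose total weight is of optimal order.
\end{abstract}

\section{Introduction}

A Pinsker inequality uses what is known about some divergences to constrain
others. For a pair of distributions such inequalities are well understood, and
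the reason is structural. Every $f$-divergence is a weighted integral of the
generalised variational divergences $V_\pi$, and each $V_\pi$ is the reduction
in Bayes risk for one decision problem with two actions. Reid and
Williamson~\cite{RW} used this representation to find the best possible lower
bound on any $f$-divergence given finitely many of the $V_\pi$.

The representation has an operational counterpart. An \emph{experiment} with $k$
classes is a list $\Ecal=(P_1,\ldots,P_k)$ of distributions. Given two
experiments and a family $\Tcal$ of decision problems with losses in $[0,1]$,
let $\Delta_\Tcal$ be the largest difference between their Bayes risks over
$\Tcal$. The family of all problems gives Le Cam's distance $\Delta$. The
problems with at most $m$ actions give Torgersen's distance $\Delta_m$, and
$\Delta_2$ is called the testing distance. When $k=2$,
\begin{equation}\label{eq:binary}
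  \Delta=\Delta_2
\end{equation}
\cite{Blackwell,Torgersen70}, so binary tests carry all there is to know.

For $k\ge3$ both the representation and (\ref{eq:binary}) fail. It remains true
that $\Delta_2=0$ forces $\Delta=0$, but the extreme convex functions are now
dense, and there is no evident replacement for the $V_\pi$.
(Appendix~\ref{sec:history} reviews what is known.) Two questions arise: 1) how
accurately do two-action problems determine all other divergences and risks; and
2) does some other family of primitives do better? We answer both.
Theorems~\ref{thm:main} and~\ref{thm:universal} and
Proposition~\ref{prop:01} below have the following consequence.

\begin{corollary}\label{cor:intro}
Let $k\ge3$. There are constants $c,C>0$, depending only on $k$, for which the
following hold.
\begin{enumerate}
\item[(i)] Any two experiments with $k$ classes satisfy
\[
  \Delta_2\le\Delta\le C\,\Delta_2^{2/k}.
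\]
For every $\eps\in(0,1]$ some pair has $\Delta_2\le\eps$ and
$\Delta\ge c\,\eps^{2/k}$.
\item[(ii)] If $\Tcal$ is any finite-dimensional\footnote{That is, its covering
numbers grow polynomially; see Section~\ref{sub:risk}.} family of decision
problems, such as the problems with at most $m$ actions, then no inequality
$\Delta\le \mathrm{const}\cdot\Delta_\Tcal^{\alpha}$ holds with $\alpha>2/k$.
\item[(iii)] If $\Tcal$ consists of the $k$-class 0-1 loss under all priors, then
no such inequality holds with $\alpha>1/(k-1)$.
\end{enumerate}
\end{corollary}

The exponent $2/k$ agrees with (\ref{eq:binary}) at $k=2$, and it exceeds
$1/(k-1)$ for every $k\ge3$. So the most obvious multiclass version of $V_\pi$,
the 0-1 risk as a function of the prior, is not the best one.

The upper bound is proved by replacing the Bayes act with the exponential
weights rule. The covariance of that rule defines a local geometry on the
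simplex of posteriors, in which the risk splits into pieces that binary tests
can measure efficiently. The lower bound for arbitrary primitives hides the
difference between two experiments along a convex surface that is random at
every scale, so that a divergence fixed in advance is very unlikely to follow it.

Section~\ref{section:background} sets up the problem. Section~\ref{section:main}
states the results and Section~\ref{section:proofs} proves them. Earlier work,
and the sources of the tools we use, are discussed in
Appendix~\ref{sec:history}.

\section{Background Results and Notation}\label{section:background}

We first define multiclass divergences and risks, and then restate the problem
in terms of signed measures.

\subsection{Notational Conventions}

Unless stated otherwise $k\ge3$, and we put $d:=k-1$ and $q:=k-2$. The letters
$c$ and $C$ denote positive constants that depend only on $k$ and may change
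from line to line. We write $x_+:=\max(x,0)$. The Euclidean norm is $|\cdot|$,
and $B$ is the closed unit ball of $\RR^d$. For a signed measure $\sigma$ we
write $\sigma(f):=\int f\,d\sigma$, and $\|\sigma\|$ is its total variation norm.
The modulus of continuity of $f$ is
$\osc_f(\delta):=\sup_{|x-y|\le\delta}|f(x)-f(y)|$.

Let $S\subset\RR^k$ be the probability simplex and $o:=(1/k,\ldots,1/k)$ its
centre. When convenient we identify the affine hull of $S$ isometrically with
$\RR^d$, sending $o$ to the origin. Then $k^{-1}B\subset S\subset B$.

\subsection{Multiclass $f$-divergences}

Given $\Ecal=(P_1,\ldots,P_k)$, let $M:=k^{-1}\sum_iP_i$. The posterior vector
under the uniform prior is $(k^{-1}dP_i/dM)_{i=1}^k\in S$. Its law under $M$ is
the \emph{standard measure} $\mu_\Ecal$, which has mean $o$. Conversely, any
probability measure $\mu$ on $S$ with mean $o$ is the standard measure of the
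experiment $P_i(dx)=kx_i\,\mu(dx)$. For a continuous convex $f\colon S\to\RR$
the \emph{$f$-divergence} of $\Ecal$ is
\[
  \II_f(\Ecal):=\mu_\Ecal(f)-f(o).
\]
For example, $f(x)=\sum_ix_i\ln x_i$ gives the mutual information between class
and observation.

\subsection{Divergence and Risk}\label{sub:risk}

A \emph{decision problem} $T$ consists of a prior $\pi\in S$, a finite set of
actions, and a loss $\ell(a,i)\in[0,1]$ for action $a$ and class $i$. Its Bayes
risk is
\[
  \minLL_T(\Ecal)=-\mu_\Ecal(f_T),\qquad
  f_T(x):=\max_a\Bigl(-k\sum_i\pi_i\,\ell(a,i)\,x_i\Bigr).
\]
The function $f_T$ is convex and $k$-Lipschitz. The divergence $\II_{f_T}$ is the
prior risk minus the Bayes risk, which is DeGroot's statistical
information~\cite{DeGroot}. We set
\[
  \Delta_\Tcal(\Ecal,\Fcal):=\sup_{T\in\Tcal}
  |\minLL_T(\Ecal)-\minLL_T(\Fcal)|,
\]
and define $\Delta$ and $\Delta_m$ as in the introduction.\footnote{By Le Cam's
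randomisation criterion~\cite{LeCam,Torgersen91}, on standard Borel spaces
$\Delta\le\delta$ means that each experiment can be converted into the other by
a Markov kernel, with error at most $\delta$ on every event under every class.
We do not need this in the proofs.} We call $\Tcal$ \emph{finite-dimensional} if
$\{f_T\colon T\in\Tcal\}$ has $\eps$-nets of size $\eps^{-O(1)}$ in the uniform
norm on $S$. This holds whenever $f_T$ depends H\"older continuously on finitely
many bounded parameters. In particular it holds for the problems with at most
$m$ actions.

\subsection{Generalised Variational Divergences}

For $u\in[-1,1]^k$ let
\[
  f_u(x):=(u\cdot x)_+,\qquad V_u(\Ecal):=\II_{f_u}(\Ecal).
\]
This is the statistical information of the problem with uniform prior and two
actions, whose losses on class $i$ are $(u_i)_+$ and $(-u_i)_+$. For $k=2$ the
divergence $V_\pi$ of~\cite{RW} equals $2V_{(\pi,\pi-1)}$. Put
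\[
  D(\Ecal,\Fcal):=\sup_u|V_u(\Ecal)-V_u(\Fcal)|.
\]
For any two-action problem, $f_T$ is a linear function plus $kf_u$ for some $u$.
Hence
\begin{equation}\label{eq:D}
  D\le\Delta_2\le kD .
\end{equation}

\subsection{Differences of Experiments}

Call a compactly supported signed measure $\sigma$ on $\RR^d$ \emph{balanced} if
it annihilates all affine functions. For such $\sigma$ define
\[
  \|\sigma\|_*:=\sup_{|\omega|=1,\ \tau\in\RR}
     \Bigl|\int(\omega\cdot z-\tau)_+\,d\sigma(z)\Bigr|,
  \qquad
  \|\sigma\|_\cx:=\sup_\varphi|\sigma(\varphi)|,
\]
where $\varphi$ ranges over the convex $1$-Lipschitz functions on $\RR^d$. Every
convex $1$-Lipschitz function on $S$ extends to one of these, as a supremum of
supporting affine functions.

\begin{lemma}\label{lem:dictionary}
Let $\sigma$ be balanced and supported on $S$.
\begin{enumerate}
\item[(a)] $\frac12\|\sigma\|_*\le\sup_u|\sigma(f_u)|\le\sqrt k\,\|\sigma\|_*$.
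\item[(b)] If $\sigma=\mu_\Ecal-\mu_\Fcal$, then
$\frac14\|\sigma\|_\cx\le\Delta(\Ecal,\Fcal)\le k\|\sigma\|_\cx$.
\item[(c)] If $\|\sigma\|\le2/k$, then $\sigma=\mu_\Ecal-\mu_\Fcal$ for some
experiments $\Ecal,\Fcal$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $|\tau|>1$ then $(\omega\cdot z-\tau)_+$ is affine on $S$. Otherwise
$\omega\cdot z-\tau$ lies in $[-2,2]$ at the vertices of $S$, so it equals
$2u\cdot x$ for some $u\in[-1,1]^k$. In the other direction, $u\cdot x$ has
gradient of norm at most $\sqrt k$.

(b) The upper bound holds because $f_T$ is $k$-Lipschitz. For the lower bound
let $\varphi(0)=0$. On $S$, the function $\varphi$ is a uniform limit of maxima of
finitely many supporting affine functions, and these take values in $[-3,1]$. So
$(\varphi-1)/4$ is a uniform limit of functions $f_T$ with uniform prior.

(c) The positive and negative parts of $\sigma$ have the same mass, at most
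$1/k$, and the same first moment $w\in[0,1/k]^k$. Add to each of them an atom of
mass $1/k-w_i$ at the $i$th vertex, for every $i$. Both become probability
measures with mean $o$.
\end{proof}

Any balanced measure with support in $CB$ and with $\|\sigma\|\le C$ satisfies
the hypotheses of (c) after a fixed dilation and multiplication by a fixed
constant. These operations change $\|\cdot\|_*$ and $\|\cdot\|_\cx$ by constant
factors. It will therefore suffice to construct such measures.

\section{Main Result}\label{section:main}

The first theorem gives the multiclass Pinsker inequality, the representation
that accompanies it, and the tightness of both.

\begin{theorem}\label{thm:main}
Let $k\ge3$.
\begin{enumerate}
\item[(a)] For every continuous convex $f\colon S\to\RR$ and all experiments
$\Ecal,\Fcal$,
\begin{equation}\label{eq:main}
  |\II_f(\Ecal)-\II_f(\Fcal)|\le C\osc_f\bigl(D(\Ecal,\Fcal)^{2/k}\bigr).
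\end{equation}
In particular $\Delta\le CD^{2/k}$.
\item[(b)] For every convex $1$-Lipschitz $f$ and every $\eta\in(0,1]$ there are
finitely many $u_j\in[-1,1]^k$ and $\gamma_j\in\RR$ such that, for all $\Ecal$,
\begin{equation}\label{eq:rep}
  \Bigl|\II_f(\Ecal)-\sum_j\gamma_jV_{u_j}(\Ecal)\Bigr|\le\eta,
  \qquad \sum_j|\gamma_j|\le C\eta^{-(k-2)/2}.
\end{equation}
\item[(c)] For every $\eps\in(0,1]$ there are experiments with $\Delta_2\le\eps$
and $\Delta\ge c\,\eps^{2/k}$. Consequently the order of the total weight in
(\ref{eq:rep}) cannot be reduced as $\eta\to0$.
\end{enumerate}
\end{theorem}

A finite sequence of primitives is enough in (\ref{eq:main}). Let
$u_1,\ldots,u_n$ be an $\eps$-net of the boundary of $[-1,1]^k$ in the maximum
norm, with $n\le C\eps^{-(k-1)}$. Suppose each $V_{u_j}(\Ecal)$ is known to
within $\eps$, and let $\Fcal$ be any experiment that fits these values to the
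same accuracy. Since $V_u$ is positively homogeneous in $u$, we have
$D(\Ecal,\Fcal)\le4\eps$. Hence, simultaneously for all $f$,
\[
  \II_f(\Ecal)\ge\II_f(\Fcal)-C\osc_f(\eps^{2/k}),
\]
and the corresponding upper bound holds too.

One might hope to do better by measuring other divergences, with more actions or
with curved decision boundaries. The second theorem shows that the gain is at
most logarithmic in the number of measurements.

\begin{theorem}\label{thm:universal}
Let $k\ge3$, let $f_1,\ldots,f_n$ be arbitrary convex $1$-Lipschitz functions on
$S$, and let $\eps\in(0,1]$. There are experiments $\Ecal,\Fcal$ with
\[
  \max_{i\le n}|\II_{f_i}(\Ecal)-\II_{f_i}(\Fcal)|\le\eps
  \qquad\text{and}\qquad
  \Delta(\Ecal,\Fcal)\ge c\Bigl(\frac{\eps}{\ln 2n}\Bigr)^{2/k}.
\]
\end{theorem}

Some dependence on $n$ is unavoidable, since a fine net of all the functions
$f_T/k$ gives $\Delta\le C\eps$. The theorem also rules out any representation of
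all convex $1$-Lipschitz $f$ by a finite-dimensional family with bounded total
weight, even with signed weights and even for $k=3$. Such a representation would
give the exponent $\alpha=1$ in Corollary~\ref{cor:intro}(ii).

Finally, write $\Delta_{01}$ for $\Delta_\Tcal$ when $\Tcal$ is the $k$-class 0-1
loss under all priors.

\begin{proposition}\label{prop:01}
For all sufficiently small $\eta>0$ there are experiments with
$\Delta_{01}\le C\eta^{k-1}$ and $\Delta_2\ge c\,\eta$.
\end{proposition}

\section{Proof of Main Result}\label{section:proofs}

\subsection{The Upper Bound}

Put $J:=d+3$. The first lemma bounds the cost of measuring one smooth bump by
two-action problems. The cost depends only on the narrowest width of the bump.

\begin{lemma}\label{lem:bump}
Let $g\in C^J(\RR^d)$ be supported in $B$, let $A$ be an invertible $d\times d$
matrix with operator norm $\|A\|$, and let $p\in\RR^d$. For every balanced
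$\sigma$,
\[
  \Bigl|\int g(A(z-p))\,d\sigma(z)\Bigr|\le C\,\|g\|_{C^J}\,\|A\|\,\|\sigma\|_* .
\]
\end{lemma}

\begin{proof}
Assume $\|g\|_{C^J}=1$, so that
$|\hat g(\xi)|+|\nabla\hat g(\xi)|\le C(1+|\xi|)^{-J}$. Fourier inversion in
polar coordinates gives
\[
  g(\zeta)=\int_{|\omega|=1}\psi_\omega(\omega\cdot\zeta)\,d\omega,\qquad
  \psi_\omega(s):=(2\pi)^{-d}\int_0^\infty
     \hat g(\rho\omega)\,\rho^{d-1}e^{i\rho s}\,d\rho .
\]
Up to a constant, $\psi_\omega''$ is the inverse Fourier transform of
$\rho\mapsto\rho_+^{d+1}\hat g(\rho\omega)$. This function is $C^1$ on $\RR$, and
both it and its derivative are at most $C(1+|\rho|)^{-2}$ in modulus. By
Plancherel's theorem $\int(1+s^2)|\psi_\omega''(s)|^2ds\le C$, and so
$\int|\psi_\omega''|\le C$ by Cauchy--Schwarz.

On any interval $[-L,L]$, Taylor's formula writes $\psi_\omega(s)$ as an affine
function plus $\int_{-L}^L(s-\tau)_+\psi_\omega''(\tau)\,d\tau$. Substitute
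$s=\omega\cdot A(z-p)$, with $L$ large enough for the support of $\sigma$. The
affine part integrates to zero. Each $(\omega\cdot A(z-p)-\tau)_+$ has
$\sigma$-integral at most $\|A\|\,\|\sigma\|_*$ in modulus. Integrating over
$\tau$ and $\omega$ proves the lemma.
\end{proof}

Next we collect the properties of exponential weights. Let $K\subset\RR^k$ be a
nonempty compact convex set, and let $\nu$ be the uniform distribution on $K$
within its affine hull. For $\theta\in\RR^k$ define
\[
  \Lambda(\theta):=\ln\int e^{\theta\cdot a}\,d\nu(a),\qquad
  d\nu_\theta:=e^{\theta\cdot a-\Lambda(\theta)}\,d\nu,\qquad
  h_K(\theta):=\max_{a\in K}\theta\cdot a .
\]
Let $\|w\|_\theta^2:=\Var_{\nu_\theta}(w\cdot a)=\nabla^2\Lambda(\theta)[w,w]$
and $v(\theta):=\|\theta\|_\theta^2$.

We use two standard facts (see~\cite[\S5]{LV}). A linear image of a log-concave
measure is log-concave. A real log-concave random variable $X$ satisfies
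$\EE|X-\EE X|^j\le C_j(\Var X)^{j/2}$, with $C_j$ depending only on $j$.

\begin{lemma}\label{lem:gibbs}
With constants independent of $K$ and $\theta$:
\begin{enumerate}
\item[(a)] $0\le h_K(\theta)-\theta\cdot\nabla\Lambda(\theta)\le C$;
\item[(b)] $|\nabla^j\Lambda(\theta)[w_1,\ldots,w_j]|\le C\prod_i\|w_i\|_\theta$
for $2\le j\le J+2$;
\item[(c)] $|\nabla^jv(\theta)[w_1,\ldots,w_j]|\le C\prod_i\|w_i\|_\theta$
for $0\le j\le J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z(a):=h_K(\theta)-\theta\cdot a\ge0$, and choose $a^*\in K$ with $Z(a^*)=0$.
The map $a\mapsto(a+a^*)/2$ sends $K$ into itself and halves $Z$. Hence
$\int e^{-Z}d\nu\ge2^{-k}\int e^{-Z/2}d\nu$, that is,
$\EE_{\nu_\theta}e^{Z/2}\le2^k$. So the mean and the variance of $Z$ under
$\nu_\theta$ are bounded. This proves (a) and $v(\theta)\le C$.

The derivative in (b) is the joint cumulant of $w_1\cdot a,\ldots,w_j\cdot a$
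under $\nu_\theta$. For $j\ge2$ this is a fixed linear combination of products of
centred mixed moments, with each $w_i$ appearing once in each product. As
$\nu_\theta$ is log-concave, (b) follows from H\"older's inequality and the
moment bound above.

For $j\ge1$ write $\mathbf w=(w_1,\ldots,w_j)$. Differentiating
$v=\nabla^2\Lambda[\theta,\theta]$ gives
\[
  \nabla^jv[\mathbf w]=\nabla^{j+2}\Lambda[\theta,\theta,\mathbf w]
   +2j\,\nabla^{j+1}\Lambda[\theta,\mathbf w]
   +j(j-1)\,\nabla^j\Lambda[\mathbf w].
\]
Every term with a nonzero coefficient has order at least two. So (c) follows
from (b) and $\|\theta\|_\theta\le C$.
\end{proof}

\begin{proposition}\label{prop:key}
If $\sigma$ is balanced and supported in $B$, then for every $\lambda\ge1$,
\begin{equation}\label{eq:key}
  \|\sigma\|_\cx\le C\bigl(\lambda^{-1}\|\sigma\|
     +\lambda^{(d-1)/2}\|\sigma\|_*\bigr).
\end{equation}
\end{proposition}

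\begin{proof}
Let $\varphi$ be convex and $1$-Lipschitz, with $\varphi(0)=0$.

\paragraph*{Decomposition by temperature}
At each point of $B$ choose a supporting affine function $z\mapsto y\cdot z+b$ of
$\varphi$. Then $|y|\le1$ and $|b|\le2$. Let $K\subset\RR^{d+1}=\RR^k$ be the
closed convex hull of the pairs $(y,b)$. Writing $\bar z:=(z,1)$, we have
$\varphi(z)=h_K(\bar z)$ on $B$. For $t\ge1$ put
\[
  G_t(z):=\bar z\cdot\nabla\Lambda(t\bar z),\qquad v_t(z):=v(t\bar z).
\]
Thus $G_t$ is the payoff of exponential weights at inverse temperature $t$. We
have $\partial_tG_t=t^{-2}v_t$, and Lemma~\ref{lem:gibbs}(a) gives
$0\le\varphi-G_\lambda\le C/\lambda$ on $B$. Therefore
\begin{equation}\label{eq:temperature}
  |\sigma(\varphi)|\le\frac{C\|\sigma\|}{\lambda}+|\sigma(G_1)|
    +\int_1^\lambda|\sigma(v_t)|\,\frac{dt}{t^2}.
\end{equation}
Since $K$ lies in a ball of radius $3$, the derivatives of $G_1$ up to order $J$
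are bounded by $C$ on $2B$. Multiplying $G_1$ by a fixed cutoff and applying
Lemma~\ref{lem:bump} gives $|\sigma(G_1)|\le C\|\sigma\|_*$. We will show that
\begin{equation}\label{eq:onescale}
  |\sigma(v_t)|\le C\,t^{(d+1)/2}\|\sigma\|_*\qquad(t\ge1).
\end{equation}
As $d\ge2$, substituting this into (\ref{eq:temperature}) proves (\ref{eq:key}).

\paragraph*{The local geometry}
Fix $t\ge1$ and define
\[
  \Psi(z):=\tfrac12|z|^2+\Lambda(t\bar z),\qquad H:=\nabla^2\Psi,\qquad
  |w|_z:=|H(z)^{1/2}w| .
\]
Then $|w|_z^2=|w|^2+\|(tw,0)\|_{t\bar z}^2$. By Lemma~\ref{lem:gibbs} and the
chain rule there is a constant $C_0\ge1$ such that, for all $z$ and
$0\le j\le J$,
\begin{equation}\label{eq:local}
  |\nabla^3\Psi(z)[w_1,w_2,w_3]|\le C_0\prod_i|w_i|_z,\qquad
  |\nabla^jv_t(z)[w_1,\ldots,w_j]|\le C\prod_i|w_i|_z .
\end{equation}
Let $r:=1/(2C_0)$. We claim that
\begin{equation}\label{eq:slow}
  |z-p|_p\le r\quad\Longrightarrow\quad
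  \tfrac12|w|_p\le|w|_z\le2|w|_p\quad\text{for all }w .
\end{equation}
For $z\ne p$ let $p_s:=p+s(z-p)$ and $\kappa(s):=|z-p|_{p_s}$. By
(\ref{eq:local}), $|(1/\kappa)'|\le C_0/2$. Since $1/\kappa(0)\ge2C_0$, we get
$\kappa\le1/C_0$ on $[0,1]$. Using (\ref{eq:local}) again,
$|\frac{d}{ds}\ln|w|_{p_s}^2|\le C_0\kappa(s)\le1$ for $w\neq0$, which gives
(\ref{eq:slow}).

\paragraph*{A partition of unity}
Fix a smooth $\chi\colon\RR^d\to[0,1]$ that equals $1$ on $(r/2)B$ and is
supported in $rB$. Put
\[
  \chi_p(z):=\chi\bigl(H(p)^{1/2}(z-p)\bigr),\qquad
  N(z):=\int_{\RR^d}\chi_p(z)\sqrt{\det H(p)}\,dp .
\]
Fix $z$. Only those $p$ with $|z-p|_p\le r$ contribute to $N(z)$ and its
derivatives. By (\ref{eq:slow}), they lie in the ellipsoid $|z-p|_z\le2r$ and
satisfy $4^{-d}\le\det H(p)/\det H(z)\le4^d$. By (\ref{eq:slow}) with $z$ and $p$
exchanged, $\chi_p(z)=1$ on the ellipsoid $|z-p|_z\le r/4$. Both ellipsoids have
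volume of order $(\det H(z))^{-1/2}$. Differentiating under the integral sign we
obtain, for $j\le J$,
\begin{equation}\label{eq:N}
  N(z)\ge c,\qquad|\nabla^jN(z)[w_1,\ldots,w_j]|\le C\prod_i|w_i|_z .
\end{equation}
Since $|z-p|\le|z-p|_p$, only $p\in2B$ contribute when $z\in B$. So on $B$,
\[
  v_t=\int_{2B}\frac{\chi_p\,v_t}{N}\,\sqrt{\det H(p)}\,dp .
\]
By (\ref{eq:local}), (\ref{eq:slow}) and (\ref{eq:N}), the function $\chi_pv_t/N$
has the form $g_p(H(p)^{1/2}(z-p))$, where $g_p$ is supported in $B$ and
$\|g_p\|_{C^J}\le C$. We have $\|H^{1/2}\|\le\sqrt{\tr H}$, so
Lemma~\ref{lem:bump} and Cauchy--Schwarz give
\begin{equation}\label{eq:CS}
  |\sigma(v_t)|\le C\|\sigma\|_*\int_{2B}\sqrt{\tr H\,\det H}
  \le C\|\sigma\|_*\Bigl(\int_{2B}\tr H\Bigr)^{1/2}
      \Bigl(\int_{2B}\det H\Bigr)^{1/2}.
\end{equation}

\paragraph*{The two integrals}
We have $\nabla\Psi(z)=z+t\,\EE_{\nu_{t\bar z}}y$, so $|\nabla\Psi|\le3t$ on
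$2B$. The divergence theorem gives $\int_{2B}\tr H\le Ct$. Since $\Psi$ is
strictly convex, $\nabla\Psi$ is injective. Hence $\int_{2B}\det H$ is the volume
of $\nabla\Psi(2B)$, which is at most $Ct^d$. Now (\ref{eq:CS}) yields
(\ref{eq:onescale}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (b)]
Let $\sigma=\mu_\Ecal-\mu_\Fcal$. Then $\|\sigma\|\le2$ and
$\|\sigma\|_*\le2D\le2$. Take $\lambda=D^{-2/k}$ in (\ref{eq:key}), or let
$\lambda\to\infty$ if $D=0$. This gives
\[
  \|\sigma\|_\cx\le CD^{2/k},
\]
and so $\Delta\le CD^{2/k}$ by Lemma~\ref{lem:dictionary}(b).

For a general $f$ and $\delta\in(0,1]$, let $f^\delta(z):=f((1-\delta)z)$. Then
$|f-f^\delta|\le\osc_f(\delta)$ on $S$. For $z\in S$, the ball of radius
$\delta/k$ about $(1-\delta)z$ lies in $S$. By convexity, the subgradients of $f$
at $(1-\delta)z$ therefore have norm at most $k\osc_f(\delta)/\delta$. Hence
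\[
  |\sigma(f)|\le\osc_f(\delta)\bigl(2+CD^{2/k}/\delta\bigr).
\]
Taking $\delta=D^{2/k}$, or $\delta\to0$ if $D=0$, proves (a).

For (b), let $\mathcal C_W$ be the convex set of functions on $S$ of the form
$(\text{affine})+\sum_j\gamma_jf_{u_j}$ with $\sum_j|\gamma_j|\le W$. By the
Hahn--Banach theorem, the uniform distance from $f$ to $\mathcal C_W$ equals
\[
  \sup_\sigma\Bigl(\sigma(f)-W\sup_u|\sigma(f_u)|\Bigr),
\]
where $\sigma$ ranges over balanced measures on $S$ with $\|\sigma\|\le1$. Let
$C_1\ge1$ be a valid constant in (\ref{eq:key}), and take $\lambda=4C_1/\eta$ and
$W=2C_1\lambda^{(d-1)/2}$. By (\ref{eq:key}) and Lemma~\ref{lem:dictionary}(a),
the distance is at most $\eta/4$. So some element of $\mathcal C_W$ is uniformly
within $\eta/2$ of $f$. Affine functions have zero divergence, and (\ref{eq:rep})
follows.
\end{proof}

\subsection{Tightness}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
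Let $U_\rho$ be the uniform distribution on the sphere of radius $\rho$ in
$\RR^d$. For $0<\eta\le1/k$ put
\[
  \sigma:=\sum_{l=0}^k(-1)^{k-l}\binom kl\,U_{1+l\eta}.
\]
This measure is balanced, is supported in $2B$, and has $\|\sigma\|=2^k$. The
convex function $(|z|-1-(k-1)\eta)_+$ vanishes on all the spheres except the
outermost, where it equals $\eta$. So $\|\sigma\|_\cx\ge\eta$.

By symmetry and balance, to bound $\|\sigma\|_*$ it suffices to consider
$(z_1-\tau)_+$ with $0\le\tau\le2$. Under $U_\rho$ the coordinate $z_1$ has
density $c_d\,\rho^{2-d}(\rho^2-s^2)^{(d-3)/2}$ on $(-\rho,\rho)$. The
substitution $s=\tau+(\rho-\tau)w$ gives
\[
  \int(z_1-\tau)_+\,dU_\rho=(\rho-\tau)_+^{k/2}\,a(\rho,\tau),
\]
where
\[
  a(\rho,\tau):=c_d\,\rho^{2-d}\int_0^1w\,(1-w)^{(d-3)/2}
     \bigl(\rho(1+w)+\tau(1-w)\bigr)^{(d-3)/2}\,dw
\]
is smooth on $[1,2]\times[0,2]$. The $\sigma$-integral of $(z_1-\tau)_+$ is the
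$k$th difference of this expression in $\rho$, with step $\eta$. If
$\tau\ge1-\eta$, every term of the difference is at most $C\eta^{k/2}$. If
$\tau<1-\eta$, the $k$th derivative in $\rho$ is at most $C\eta^{-k/2}$ in
modulus on $[1,2]$, so the difference is again at most $C\eta^{k/2}$. Thus
$\|\sigma\|_*\le C\eta^{k/2}$.

Take $\eta$ to be a small constant multiple of $\eps^{2/k}$.
Lemma~\ref{lem:dictionary}, the remark after it, and (\ref{eq:D}) then give the
required experiments.

If (\ref{eq:rep}) holds for all $f$ with total weight $W(\eta)$, these
experiments force $c\,\eps^{2/k}\le k(2\eta+W(\eta)\eps)$. Choosing $\eps$ with
$c\,\eps^{2/k}=3k\eta$ shows that $W(\eta)$ is at least a constant times
$\eta^{-(k-2)/2}$ for small $\eta$.
\end{proof}

\subsection{Arbitrary Primitives}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Write points of $\RR^d$ as $(z,y)\in\RR^q\times\RR$. For each integer $R\ge1$ we
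construct a random balanced measure $\sigma$, with support in $CB$ and
$\|\sigma\|\le2^k$, such that
\begin{equation}\label{eq:large}
  \|\sigma\|_\cx\ge c\,2^{-2R}\quad\text{always},
\end{equation}
while for every fixed convex $1$-Lipschitz $g$ on $\RR^d$,
\begin{equation}\label{eq:small}
  \Pr\bigl(|\sigma(g)|>2^{-kR}x\bigr)\le4e^{-cx}\qquad(x>0).
\end{equation}
This suffices. Let $L$ be a constant such that dilation by $1/L$ carries the
support into $S$. Extend the $f_i$ to $\RR^d$ and apply (\ref{eq:small}) to
$g_i:=Lf_i(\cdot/L)$. By the union bound, some realisation has
$|\sigma(g_i)|\le C2^{-kR}\ln2n$ for all $i$. Take the least $R\ge1$ for which
this bound is at most $\eps$. Then $2^{-2R}\ge c(\eps/\ln2n)^{2/k}$, and
Lemma~\ref{lem:dictionary} gives the experiments.

\paragraph*{A tree of cubes}
Define $\rho_0,\ldots,\rho_R$ by $\rho_R=1$ and $\rho_h=(2+h^{-2})\rho_{h-1}$.
Since $\prod_{h\ge1}(1+\frac1{2h^2})<3$, we have
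$2^h\rho_0\le\rho_h\le3\cdot2^h\rho_0$. The root $[0,1]^q$ is the cube of level
$R$. Each cube of level $h\ge1$ has $2^q$ children, namely the cubes of side
$\rho_{h-1}$ in its corners. These are separated by gaps of width
$h^{-2}\rho_{h-1}$. The $2^{qR}$ cubes of level $0$ are called \emph{leaves} and
are denoted by $i,j$. Let $z_Q$ be the centre of a cube $Q$, and put
\[
  \eta:=\rho_0^2/12 .
\]

\paragraph*{A random convex surface}
Let $\kappa_h:=\kappa\,(h+1)^{-4}$, where $\kappa\in(0,1]$ is a constant fixed
below. To each cube $Q$ of level $h<R$ attach the affine function
\[
  \zeta_Q(z):=\kappa_h\bigl(\rho_h^2\,\alpha_Q+\rho_h\,\beta_Q\cdot(z-z_Q)\bigr),
\]
where the pairs $(\alpha_Q,\beta_Q)$ are independent and uniform on
$[-1,1]^{1+q}$. For each leaf $j$ let
\[
  A_j(z):=|z|^2-|z-z_j|^2+\sum_{Q\supseteq j}\zeta_Q(z),
\]
where the sum omits the root. Each $A_j$ is affine, and $|A_j|+|\nabla A_j|\le C$
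on $[0,1]^q$. We claim that, if $\kappa$ is small enough,
\begin{equation}\label{eq:separation}
  A_j(z)\ge A_i(z)+\eta\qquad(z\in j,\ i\ne j).
\end{equation}

Let $h\ge1$ be the level of the smallest cube containing both $i$ and $j$. In
each coordinate the two leaves project to equal or disjoint intervals of the same
length. In at least one coordinate these intervals are at least
$h^{-2}\rho_{h-1}$ apart. Hence
\[
  |z-z_i|^2-|z-z_j|^2\ge h^{-4}\rho_{h-1}^2 .
\]
The terms $\zeta_Q$ of level $h$ or more cancel in $A_j-A_i$. Each remaining term,
of level $l<h$, is at most $d\,\kappa_l\rho_l\rho_h$ in modulus at $z$. Together
they contribute at most
\[
  2d\,\rho_h\sum_{l<h}\kappa_l\rho_l
  \le C\kappa\,\rho_{h-1}^2\sum_{l<h}(l+1)^{-4}2^{l+1-h}
  \le C\kappa\,h^{-4}\rho_{h-1}^2 .
\]
Fix $\kappa$ so that the last coefficient $C\kappa$ is at most $\frac12$. Then
$A_j(z)-A_i(z)\ge\frac12h^{-4}4^{h-1}\rho_0^2$. Since $h^{-4}4^{h-1}\ge\frac16$
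for all integers $h\ge1$, this proves (\ref{eq:separation}).

\paragraph*{The measure}
Let $\delta g(z,y):=g(z,y-\eta)-g(z,y)$, and define
\[
  \sigma_j(g):=\rho_0^{-q}\int_j(\delta^kg)(z,A_j(z))\,dz,\qquad
  \sigma:=2^{-qR}\sum_jr_j\sigma_j ,
\]
where the $r_j$ are uniform signs, independent of each other and of the
$\zeta_Q$. Then $\sigma$ is balanced, has support in $CB$, and satisfies
$\|\sigma\|\le2^k$.

For a nonempty set $I$ of leaves let
\[
  \varphi_I(z,y):=\Bigl(\max_{i\in I}A_i(z)-y-(k-1)\eta\Bigr)_+ .
\]
This function is convex and $C$-Lipschitz. The measure $\sigma_j$ is carried by
the points $(z,A_j(z)-l\eta)$ with $z\in j$ and $0\le l\le k$. By
(\ref{eq:separation}), $\varphi_I$ vanishes at these points unless $j\in I$ and
$l=k$, in which case it equals $\eta$. So $\sigma_j(\varphi_I)$ is $\eta$ for
$j\in I$ and is $0$ otherwise. Let $I$ be the set of leaves carrying the more
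frequent sign. Then $|\sigma(\varphi_I)|\ge\eta/2$, which proves
(\ref{eq:large}).

\paragraph*{One leaf against a fixed function}
Fix a convex $1$-Lipschitz $g$, and put $b_j:=\sigma_j(g)/\eta$ and
$G:=\delta^2g/\eta$. On each vertical line, $g$ is convex and its derivative
increases by at most $2$ in total. Therefore
\[
  0\le G\le2,\qquad\int G(z,y)\,dy\le2\eta,\qquad\int G(z,y)^2\,dy\le4\eta .
\]
As $k-2=q$, we have $b_j=F_j(A_j(z_j),\nabla A_j)$, where
\[
  F_j(a,s):=\rho_0^{-q}\int_j(\delta^qG)\bigl(z,a+s\cdot(z-z_j)\bigr)\,dz
  \qquad(a\in\RR,\ s\in\RR^q).
\]
In particular $|b_j|\le C$. Let $\hat G(z,\xi)$ be the Fourier transform of $G$
in $y$. The Fourier transform of $F_j$ in $a$ is
\[
  \rho_0^{-q}\,(e^{-\mathrm i\eta\xi}-1)^q
  \int_j\hat G(z,\xi)\,e^{\mathrm i\xi s\cdot(z-z_j)}\,dz .
\]
Apply Plancherel's theorem first in $a$ and then in $s$, and use
$|e^{-\mathrm i\eta\xi}-1|^{2q}\le2^q|\eta\xi|^q$. This gives
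\begin{align}
  \iint F_j^2\,da\,ds
  &=C\rho_0^{-2q}\int\frac{|e^{-\mathrm i\eta\xi}-1|^{2q}}{|\xi|^q}
      \int_j|\hat G(z,\xi)|^2\,dz\,d\xi\nonumber\\
  &\le C\rho_0^{-2q}\eta^q\int_j\int G^2\,dy\,dz
   \le C\rho_0^{q+2}.\label{eq:bessel}
\end{align}

Let $Q\supseteq j$ have level $h<R$, and let $\EE_Q$ denote expectation over
$\zeta_Q$ with all other randomness fixed. The pair $(A_j(z_j),\nabla A_j)$ is an
affine function of $(\alpha_Q,\beta_Q)$ with Jacobian
$\kappa_h^d\rho_h^{q+2}$. Its conditional density is thus at most
$\kappa_h^{-d}\rho_h^{-(q+2)}$. By (\ref{eq:bessel}),
\[
  \EE_Q\,b_j^2\le C(h+1)^{4d}\,2^{-h(q+2)} .
\]
The cube $Q$ contains $2^{hq}$ leaves, so
\begin{equation}\label{eq:subtree}
  \EE_Q\sum_{j\subseteq Q}b_j^2\le C(h+1)^{4d}\,4^{-h}.
\end{equation}
The right side is summable over $h\ge0$.

\paragraph*{All leaves together}
Let $Y:=\sum_jb_j^2$. Applying (\ref{eq:subtree}) to the children of the root
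gives $\EE Y\le C$. For $p\ge1$ we have
\[
  \EE Y^{p+1}=\sum_{j_1,\ldots,j_p}\EE\bigl[b_{j_1}^2\cdots b_{j_p}^2\,Y\bigr].
\]
Fix $j_1,\ldots,j_p$. These leaves contribute at most $Cp$ to $Y$. Every other
leaf lies in a unique maximal cube $Q$ that contains none of $j_1,\ldots,j_p$.
The parent of such a cube contains one of $j_1,\ldots,j_p$, so there are at most
$2^qp$ such cubes at each level. The product $b_{j_1}^2\cdots b_{j_p}^2$ does not
depend on $\zeta_Q$. We may therefore apply (\ref{eq:subtree}) to each such $Q$
inside the expectation and sum over levels. This gives
$\EE Y^{p+1}\le Cp\,\EE Y^p$, and hence $\EE Y^p\le C^pp!$.

Let $X:=\sum_jr_jb_j$. Khintchine's inequality, applied conditionally on the
$\zeta_Q$, gives
\[
  \EE X^{2p}\le\frac{(2p)!}{2^pp!}\,\EE Y^p\le C^p(2p)!\,.
\]
So $\EE\cosh(cX)\le2$ for a suitable $c$, and $\Pr(|X|>x)\le4e^{-cx}$. Finally,
$\sigma(g)=2^{-qR}\eta X$ and $2^{-qR}\eta\le2^{-kR}$. This proves
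(\ref{eq:small}).
\end{proof}

\subsection{The 0-1 Risks and the Corollary}

\begin{proof}[Proof of Proposition~\ref{prop:01}]
Let $u:=(1/d,\ldots,1/d,-1)$. Fix a smooth $w\ge0$ that is supported in $(1,2)^k$
and positive at $(\frac32,\ldots,\frac32)$, a point of the hyperplane
$u\cdot x=0$. Fix a smooth compactly supported $\psi\colon\RR\to\RR$ with
$\psi^{(k-2)}(0)\ne0$. On $\RR^k$ put
\[
  \Phi(x):=\eta^{k-1}\psi(u\cdot x/\eta)\,w(x),\qquad
  \phi:=\partial_1\cdots\partial_k\Phi .
\]
Then $|\phi|\le C/\eta$, and $\phi$ is supported in a set of volume at most
$C\eta$. Define $\sigma$ on $S$ by $\sigma(f):=\int f\phi\,dx$, where $f$ is
extended to the positive orthant by homogeneity of degree one. This measure is
balanced and $\|\sigma\|\le C$. By Lemma~\ref{lem:dictionary}(c), a constant
multiple of $\sigma$ is a difference of standard measures.

For the 0-1 loss, $f_T$ is a linear function plus $k\max_i\pi_ix_i$. If some
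$\pi_i=0$, the maximum does not depend on $x_i$ and its integral against $\phi$
vanishes. Otherwise write the maximum as the integral over $\tau>0$ of the
indicator of $\{\max_i\pi_ix_i>\tau\}$. This gives
\[
  \int\max_i(\pi_ix_i)\,\phi(x)\,dx
   =-\int_0^\infty\Phi(\tau/\pi_1,\ldots,\tau/\pi_k)\,d\tau .
\]
The integrand vanishes for $\tau>2$, so the modulus is at most $C\eta^{k-1}$.

Let $W$ be the density of the image of $w(x)\,dx$ under $x\mapsto u\cdot x$. It
is smooth and $W(0)>0$. Integration by parts gives
\[
  \sigma(f_u)=\Bigl(\prod_iu_i\Bigr)\frac{d^{k-2}}{ds^{k-2}}
    \bigl[\eta^{k-1}\psi(s/\eta)W(s)\bigr]_{s=0}
  =\Bigl(\prod_iu_i\Bigr)\psi^{(k-2)}(0)W(0)\,\eta+O(\eta^2).
\]
So $|\sigma(f_u)|\ge c\,\eta$ for small $\eta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:intro}]
Part (i) follows from Theorem~\ref{thm:main} and (\ref{eq:D}). For (ii), apply
Theorem~\ref{thm:universal} to an $\eps$-net of $\{f_T/k\colon T\in\Tcal\}$ of
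size $\eps^{-O(1)}$. The resulting experiments have $\Delta_\Tcal\le3k\eps$,
while $\Delta$ is at least a constant times $(\eps/\ln(1/\eps))^{2/k}$. Let
$\eps\to0$. Part (iii) follows from Proposition~\ref{prop:01} and
$\Delta\ge\Delta_2$.
\end{proof}

\section{Conclusion}

Two-action problems remain the right primitives for any number of classes, in
the sense that no finite-dimensional family achieves a better exponent. What
changes beyond two classes is the cost of using them. An exact representation
with positive weights becomes an approximate one with signed weights of total
size $\eta^{-(k-2)/2}$, and the identity $\Delta=\Delta_2$ becomes a H\"older
inequality with exponent $2/k$. Our bounds are tight in the accuracy for each
fixed $k$. We have not determined how the constants depend on $k$, the exact
dependence on $n$ in Theorem~\ref{thm:universal}, or the least number of
primitives needed to attain the optimal rate.

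\appendix
\section{History of the Multiclass Problem}\label{sec:history}

For two classes, the integral representation in terms of statistical information
is due to Gutenbrunner and to \"Osterreicher and Vajda~\cite{OV}. The best
possible lower bound given a sequence of generalised variational divergences is
in~\cite{RW}. Harremo\"es and Vajda~\cite{HV} described the joint range of any
two $f$-divergences. Guntuboyina, Saha and Schiebinger~\cite{GSS} reduced the
problem with finitely many constraints to an optimisation over small alphabets.
These results concern pairs of distributions.

Divergences of several distributions go back at least to Gy\"orfi and
Nemetz~\cite{GN}. Their correspondence with multiclass Bayes risks was developed
by Garc\'ia-Garc\'ia and Williamson~\cite{GW} and by Duchi, Khosravi and
Ruan~\cite{DKR}. The obstacle to a positive representation is the density of
extreme convex functions in dimension two and above, proved by
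Johansen~\cite{Johansen} and Bronshtein~\cite{Bronshtein}. Kleinberg, Paes Leme,
Schneider and Teng~\cite{KPST} showed that proper scoring rules on four or more
classes have no finite-parameter generating basis. Theorem~\ref{thm:universal} is
a quantitative obstruction that also covers signed and approximate
representations, and Theorem~\ref{thm:main} shows that its exponent is exact.

The distances $\Delta_m$ were introduced by Torgersen~\cite{Torgersen70},
following Blackwell~\cite{Blackwell} and Le Cam~\cite{LeCam}. For finitely many
classes they define the same topology as $\Delta$; see
also~\cite{Torgersen91}. We know of no earlier statement of a rate for $\Delta$
in terms of $\Delta_2$ when $k\ge3$.

The closest quantitative work concerns the recovery of a measure from its
one-dimensional projections. Bourgain and Lindenstrauss~\cite{BL} proved H\"older
stability for the cosine transform in their study of projection bodies.
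Kiderlen~\cite{Kiderlen} improved their exponent, using the fact that support
functions have Sobolev regularity of every order below $3/2$. Bobkov and
G\"otze~\cite{BG1,BG2} gave quantitative Cram\'er--Wold theorems for the
Kantorovich and Zolotarev distances. Carried over to the simplex, such
Fourier-analytic arguments lead to exponents up to $2/(k+2)$ from Lipschitz
continuity alone, and up to $2/(k+1)$ with Kiderlen's observation. They do not
use the anisotropic local structure of a convex function, which enters our proof
through (\ref{eq:CS}). They also say nothing about other families of test
functions.

Several of our tools are borrowed. Lemma~\ref{lem:bump} is a form of the Radon
transform representation of shallow ReLU networks~\cite{OWSS}. In that language,
(\ref{eq:rep}) gives the optimal order of the weight needed to approximate a
convex function uniformly. The function $\Lambda$ is conjugate to the entropic
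barrier of Bubeck and Eldan~\cite{BE}, who prove sharper forms of the variance
and third-derivative bounds in Lemma~\ref{lem:gibbs}. The implication
(\ref{eq:slow}) is the usual property of self-concordant functions~\cite{NN}. The
partition of unity is a continuous version of H\"ormander's construction for
slowly varying metrics~\cite[\S1.4]{Hormander}. Its cells play the role of the
cap coverings of B\'ar\'any and Larman~\cite{BaranyLarman}. The moment recursion
for $Y$ follows the pattern of Khas'minskii's lemma.

\begin{thebibliography}{99}

\bibitem{BaranyLarman} I.~B\'ar\'any and D.~G. Larman. Convex bodies, economic
cap coverings, random polytopes. \emph{Mathematika}, 35, 1988.

\bibitem{Blackwell} D.~Blackwell. Equivalent comparisons of experiments.
\emph{Ann. Math. Statist.}, 24, 1953.

\bibitem{BG1} S.~G. Bobkov and F.~G\"otze. Quantified Cram\'er--Wold continuity
theorem for the Kantorovich transport distance. arXiv:2412.10276, 2024.

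\bibitem{BG2} S.~G. Bobkov and F.~G\"otze. A quantitative Cram\'er--Wold theorem
for Zolotarev distances. arXiv:2506.17745, 2025.

\bibitem{BL} J.~Bourgain and J.~Lindenstrauss. Projection bodies. In
\emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. 1317.
Springer, 1988.

\bibitem{Bronshtein} E.~M. Bronshtein. Extremal convex functions.
\emph{Siberian Math. J.}, 19, 1978.

\bibitem{BE} S.~Bubeck and R.~Eldan. The entropic barrier: a simple and optimal
universal self-concordant barrier. In \emph{COLT}, 2015. arXiv:1412.1587.

\bibitem{DeGroot} M.~H. DeGroot. Uncertainty, information, and sequential
experiments. \emph{Ann. Math. Statist.}, 33, 1962.

\bibitem{DKR} J.~Duchi, K.~Khosravi and F.~Ruan. Multiclass classification,
information, divergence and surrogate risk. \emph{Ann. Statist.}, 46, 2018.

\bibitem{GW} D.~Garc\'ia-Garc\'ia and R.~C. Williamson. Divergences and risks for
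multiclass experiments. In \emph{COLT}, 2012.

\bibitem{GSS} A.~Guntuboyina, S.~Saha and G.~Schiebinger. Sharp inequalities for
$f$-divergences. \emph{IEEE Trans. Inform. Theory}, 60, 2014.

\bibitem{GN} L.~Gy\"orfi and T.~Nemetz. $f$-dissimilarity: a generalization of
the affinity of several distributions. \emph{Ann. Inst. Statist. Math.}, 30,
1978.

\bibitem{HV} P.~Harremo\"es and I.~Vajda. On pairs of $f$-divergences and their
joint range. \emph{IEEE Trans. Inform. Theory}, 57, 2011.

\bibitem{Hormander} L.~H\"ormander. \emph{The Analysis of Linear Partial
Differential Operators I}. Springer, 1983.

\bibitem{Johansen} S.~Johansen. The extremal convex functions.
\emph{Math. Scand.}, 34, 1974.

\bibitem{Kiderlen} M.~Kiderlen. Stability results for convex bodies in geometric
tomography. \emph{Indiana Univ. Math. J.}, 57, 2008.

\bibitem{KPST} R.~Kleinberg, R.~Paes Leme, J.~Schneider and Y.~Teng.
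U-calibration: forecasting for an unknown agent. In \emph{COLT}, 2023.
arXiv:2307.00168.

\bibitem{LeCam} L.~Le Cam. Sufficiency and approximate sufficiency.
\emph{Ann. Math. Statist.}, 35, 1964.

\bibitem{LV} L.~Lov\'asz and S.~Vempala. The geometry of logconcave functions and
sampling algorithms. \emph{Random Structures Algorithms}, 30, 2007.

\bibitem{NN} Y.~Nesterov and A.~Nemirovskii. \emph{Interior-Point Polynomial
Algorithms in Convex Programming}. SIAM, 1994.

\bibitem{OWSS} G.~Ongie, R.~Willett, D.~Soudry and N.~Srebro. A function space
view of bounded norm infinite width ReLU nets: the multivariate case. In
\emph{ICLR}, 2020.

\bibitem{OV} F.~\"Osterreicher and I.~Vajda. Statistical information and
discrimination. \emph{IEEE Trans. Inform. Theory}, 39, 1993.

\bibitem{RW} M.~D. Reid and R.~C. Williamson. Generalised Pinsker inequalities.
In \emph{COLT}, 2009. arXiv:0906.1244.

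\bibitem{Torgersen70} E.~N. Torgersen. Comparison of experiments when the
parameter space is finite. \emph{Z. Wahrsch. Verw. Gebiete}, 16, 1970.

\bibitem{Torgersen91} E.~N. Torgersen. \emph{Comparison of Statistical
Experiments}. Cambridge University Press, 1991.

\end{thebibliography}
\end{document}
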